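\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\laz}{{\mathbb L}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\rightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\CH}{\op{CH}}
\newcommand{\Td}{\op{Td}}
\newcommand{\Tor}{\op{Tor}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\Qed}{\hfill$\square$\smallskip}
\newcommand{\Red}{\hfill$\triangle$\smallskip}

\newenvironment{proof}{\noindent{\it Proof}:}{\vskip 5mm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
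\newtheorem{lem}[prop]{Lemma}
\newtheorem{observ}[prop]{Observation}
\newtheorem{cor}[prop]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[prop]{Remark}}

\begin{document}

\title{On the range of validity of the Isotropy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vishik has shown that, over a flexible field, isotropic and numerical Chow groups
with $\zz/p^r$-coefficients differ for $r>1$. We determine the extent of this
phenomenon. The two theories agree on cycles of dimension $d$ and codimension $c$
if and only if $c\leq 1$ or $d\leq p-2$. In particular, for every prime $p$, the
first counter-examples have dimension $p+1$. The optimal exponent of the kernel
is $p^{r-1}$, and it is reached exactly in codimensions $\geq r$. We also describe
all free oriented theories satisfying the Isotropy Conjecture. Among the graded
quotients of $BP$, these are precisely the quotients by non-zero invariant ideals.
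\end{abstract}

\section{Introduction}

An oriented cohomology theory $A^*$ over a field $k$ of characteristic zero has
two natural quotients. The {\it isotropic} one, introduced by Vishik
\cite{Iso,INCHKm}, kills the classes coming from {\it anisotropic} varieties,
those whose push-forward to the point is zero. The {\it numerical} one kills the
kernel of the degree pairing. There is a surjection
$A^*_{iso}\twoheadrightarrow A^*_{Num}$, and the {\it Isotropy Conjecture} for
$A^*$ asserts that it is bijective when $k$ is {\it flexible}. For $\CH^*/p$, this
identifies isotropic Chow motives with numerical ones and leads to new points of
the Balmer spectrum of Voevodsky motives.

The conjecture is known for the quotients of $BP^*$ by non-zero invariant ideals
and for Morava K-theories \cite[Theorems 4.8 and 4.17]{INCHKm}. For $\CH^*/p^r$,
$r>1$, it holds on varieties of dimension $\leq p$ and for cycles of dimension
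$\leq p-2$ by \cite[Theorem 7.2]{IN}. It was disproved in general, together with
its $p$-adic version, in \cite{V}. The examples there are a quartic $3$-fold for
$p=2$ and a norm-variety of dimension $p^2-1$ for any $p$, and the classes
involved have order $p$. For odd $p$, this leaves open the dimensions between $p$
and $p^2-1$. It also leaves open the size of the kernel, and the question raised
in \cite[Section 2]{NT} of which theories satisfy the conjecture. We answer these
three questions.

First, for every prime $p$, we construct a variety of dimension $p+1$ with a
$p$-torsion class of codimension $2$ which is not $p^2$-anisotropic - see Theorem
\ref{example}. It follows that, for $r>1$, the conjecture for $\CH^*/p^r$ holds
for cycles of dimension $d$ and codimension $c$ if and only if $c\leq 1$ or
$d\leq p-2$ - Corollary \ref{range}.

Second, a non-zero free theory $A^*=\Omega^*\otimes_{\laz}A$ satisfies the
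conjecture if and only if $A$ is killed by a positive integer and
$A[b_1,b_2,\ldots]$ is flat over the subring of $A$-characteristic numbers of
varieties - see Theorem \ref{free}. This is a relative form of Landweber
exactness. It shows that \cite[Theorem 4.8]{INCHKm} is optimal: the conjecture
fails for {\it every} quotient of $BP$ by a non-invariant homogeneous ideal, the
case treated in \cite{V} being $(p^r,v_1,v_2,\ldots)$. It also proves the
conjecture for $K_0/m$, for all $m$ - Corollary \ref{quotients}.

Third, the kernel of $(\CH^c/p^r)_{iso}\row(\CH^c/p^r)_{Num}$ is killed by
$p^{r-1}$, and for $r>1$ it can contain an element of this order if and only if
$c\geq r$. More generally, we find the optimal exponent whenever $r<(p+1)c$ - see
Theorem \ref{exponent}. For larger $r$, we only get two-sided bounds.

Our arguments owe much to those of Vishik. The obstruction of Section
\ref{sec-ex} is that of \cite{V}, expressed through the Todd genus as in
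\cite{ELW}. The variety carrying it is new, and is a generic form of the covering
of Bloch and Gieseker \cite{BG}. The varieties of Sections \ref{sec-free} and
\ref{sec-exp} combine the construction from the proof of
\cite[Theorem 4.8]{INCHKm} with the idea, used in \cite{V}, of passing a generic
hypersurface through a given subvariety.

\section{Examples}
\label{sec-ex}

Throughout, $k=k_0(t_1,t_2,\ldots)$ is a flexible field of characteristic zero.
Any finite collection of varieties and classes is defined over some
$k_1=k_0(t_1,\ldots,t_n)$, and a finitely generated purely transcendental
extension of $k$ is $k_1$-isomorphic to $k$. So, constructions using generic
parameters can be transported back to $k$, and we do this without comment.

Varieties may be disconnected, and $\pi$ denotes the structure map. We write
$\Omega^*$ for the algebraic cobordism of Levine-Morel \cite{LM} and $\laz$ for
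the Lazard ring. Recall that $\Omega^*\otimes_{\laz}\zz=\CH^*$ and that
$\Omega^*$ is unchanged by purely transcendental extensions. A smooth projective
$Y$ is {\it $A$-anisotropic} if $\pi_*:A^*(Y)\row A$ is zero. A class in $A^*(X)$
is {\it anisotropic} if it is a push-forward from such a $Y$. For
$A^*=\CH^*/p^r$, we say {\it $p^r$-anisotropic}, and apply this term also to
integral classes through their reductions.

\begin{observ}
\label{generic}
Let $T$ be smooth, let ${\cal X}$ be open in a vector bundle over an open subset
of $T$, and let $X$ be the generic fiber of a morphism from ${\cal X}$ to an
affine space. Then $X$ is smooth, and $\Omega^*(T)\row\Omega^*(X)$ and
$\CH^*(T)\row\CH^*(X)$ are surjective.
\end{observ}

This standard fact follows from generic smoothness, homotopy invariance and
localisation. It applies to the zero locus of the generic member of a space $W$
of sections of a vector bundle $V$, over the open set $U$ where $W$ generates
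$V$: take ${\cal X}=\op{Ker}(W\times U\row V|_U)$.

For $y\in\Omega^*(X)$, let $\Td(y)\in\zz$ be the Todd genus of $\pi_*(y)$.

\begin{prop}
\label{todd}
\begin{itemize}
\item[$(1)$] If $Y$ is $p^r$-anisotropic and $w\in\Omega_i(Y)$, then
$\Td(w)\in p^{r-\lfloor i/(p-1)\rfloor}\zz_{(p)}$.
\item[$(2)$] A $p^r$-anisotropic $u\in\CH^c(X)$ has a lifting $y\in\Omega^c(X)$
such that $\Td(yx)\in p^{r-\mu}\zz_{(p)}$, for all $\mu\geq 0$ and
$x\in\Omega_{c+(p-1)\mu}(X)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The Chern numbers of a smooth projective variety mapping to $Y$ are divisible
by $p^r$. The denominator of the $i$-th Todd polynomial has $p$-adic valuation
$\lfloor i/(p-1)\rfloor$ - see \cite[Lemma 1.7.3]{Hi}.

(2) Write $u=f_*(u')+p^ru''$, where the source of $f$ is $p^r$-anisotropic. Lift
$u'$ and $u''$, and use (1) and the projection formula.
\Qed
\end{proof}

\begin{thm}
\label{example}
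For every prime $p$, there is a smooth projective variety $X/k$ of dimension
$p+1$ and a class $u\in\CH^2(X)$ with $pu=0$ which is not $p^2$-anisotropic.
\end{thm}

\begin{proof}
For $p=2$, the $3$-dimensional quadric of \cite[Theorem 2.3]{V} has these
properties. So, let $p$ be odd. An elliptic curve $E$ has $p^2-1$ geometric points
of order $p$. Hence, one of them, $\tau$, is defined over an extension $k'/k$ of
degree prime to $p$. A $k'$-variety is $p^2$-anisotropic if and only if it is so
as a $k$-variety. Thus, we may assume that $k'=k$.

Let $\Gamma=\zz/p$ act on $(\pp^1)^p$ by cyclic permutations and on $E$ through
the translation by $\tau$. The diagonal action is free. Let
$$
q:(\pp^1)^p\times E\longrightarrow X_0=((\pp^1)^p\times E)/\Gamma
$$
be the quotient map. We have projections $X_0\row E/\Gamma$ and
$g:X_0\row\op{Sym}^p(\pp^1)=\pp^p$. Put $\eta=c_1(g^*O(1))$. Then
$q^*\eta=x_1+\ldots+x_p$, where $x_i$ is the class of a point on the $i$-th line.

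Let $\ffi:\pp^p\row\pp^p$ be given by $p+1$ generic forms of degree $p$, and set
$$
X=\{(x,t)\in X_0\times\pp^p\,|\,g(x)=\ffi(t)\}.
$$
The projection $f:X\row X_0$ is finite and flat of degree $p^p$. The hyperplane
class $\xi$ of the second factor satisfies $p\xi=f^*\eta$. The triples
$(x,t,\ffi)$ for which $\ffi(t)$ is a non-zero vector on the line $g(x)$ form an
open subset of a vector bundle over $X_0\times\pp^p$. By Observation
\ref{generic}, $X$ is smooth and $\CH^*(X)$ is generated by $\xi$ over
$\CH^*(X_0)$.

\medskip
\noindent{\it $X$ is $p$-anisotropic.}
The group $\CH_0(X)$ is generated by the classes $f^*\alpha\cdot\xi^j$, with
$\alpha\in\CH_j(X_0)$ and $0\leq j\leq p$. Such a class has degree
$p^{p-j}\deg(\alpha\eta^j)$, so only $j=p$ needs attention. Let
$C=\{(\infty,\ldots,\infty)\}\times E$. Then $q^*\eta^p=p!\,[C]$, and
$q_*[C]=p\,[C/\Gamma]$, since $C$ is $\Gamma$-stable. Hence,
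$\deg(\alpha\eta^p)=p!\,\deg(\alpha\cdot[C/\Gamma])$ is divisible by $p$ as well.

\medskip
\noindent{\it The class.}
Identify the fiber of $X_0$ over the origin of $E/\Gamma$ with
$(\pp^1)^p\times\{0\}$, and let $F\in\CH^1(X_0)$ be its class. Let $i:Y\row X$ be
its pre-image, which is smooth by Observation \ref{generic}. Put
$$
D=x_1-\xi\in\CH^1(Y),\qquad u=i_*(D)=f^*(\beta)-f^*(F)\cdot\xi,
$$
where $\beta=q_*(x_1\times[0])$. As $p$ is odd, $\sum_{j\in\zz/p}[j\tau]=p[0]$ in
$\op{Pic}(E)$. So,
$$
F\cdot\eta=\sum_{l=1}^pq_*(x_l\times[0])
=\sum_{j\in\zz/p}q_*(x_1\times[j\tau])=p\beta,
$$
which gives $pu=0$.

\medskip
\noindent{\it The obstruction.}
The class $y=i_*(c_1^{\Omega}(O(D)))$ lifts $u$. By Riemann-Roch,
$$
\Td(y)=\chi(O_Y)-\chi(O_Y(-D))
=\sum_{j=1}^p\frac{(-1)^{j-1}}{j!}\deg\big(D^j\cdot\op{td}_{p-j}(Y)\big).
$$
The normal bundle of $Y$ is trivial, so the term $j=1$ is
$\deg(u\cdot\op{td}_{p-1}(X))=0$. The terms with $1<j<p$ are degrees of
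$p$-integral zero-cycles on a $p$-anisotropic variety, and vanish modulo $p$.
Finally, on $Y$, we have $x_1^2=0$ and $\deg(\xi^p)=\deg(x_1\xi^{p-1})=p!$. Thus,
$\deg(D^p)=(p-1)\,p!$ and $\Td(y)\equiv-1\pmod p$.

Any other lifting differs from $y$ by an $\laz$-linear combination of classes of
dimension $<p-1$. By Proposition \ref{todd}(1), this does not change $\Td(y)$
modulo $p$. By Proposition \ref{todd}(2), applied with $x=1$, the class $u$ is not
$p^2$-anisotropic.
\Qed
\end{proof}

\begin{cor}
\label{range}
Let $r\geq 2$ and $c,d\geq 0$. Then TFAE:
\begin{itemize}
\item[$(1)$] $(\CH^c/p^r)_{iso}(X)=(\CH^c/p^r)_{Num}(X)$, for all smooth
projective $X$ of dimension $c+d$;
\item[$(2)$] $c\leq 1$ or $d\leq p-2$.
\end{itemize}
\end{cor}

\begin{proof}
$(2\row 1)$ This is due to Vishik. The case $d\leq p-2$ is
\cite[Theorem 7.2]{IN}. A numerically trivial divisor class is congruent modulo
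$p^r$ to a very ample one, whose generic member is $p^r$-anisotropic by
Observation \ref{generic}. The case $c=0$ reduces to $c=1$ by passing to
$u\times[pt]$ on $X\times\pp^1$.\\
$(1\row 2)$ Let $c\geq 2$ and $d\geq p-1$. With $(X,u)$ as in Theorem
\ref{example}, consider the $p$-torsion class $u\times[pt]\times 1$ on
$X\times\pp^{c-2}\times\pp^{d-p+1}$. It is not $p^2$-anisotropic, since $u$ is
obtained from it by a multiplication and a push-forward. So, it is not
$p^r$-anisotropic.
\Qed
\end{proof}

These counter-examples are torsion classes independent of $r$. Hence, they
disprove the $p$-adic conjecture \cite[Conjecture 7.4]{IN} in the same range.

\section{Free theories satisfying the conjecture}
\label{sec-free}

Let $b=(b_1,b_2,\ldots)$, and let
$S=\sum_{\alpha}S_{\alpha}b^{\alpha}:\Omega^*\row\Omega^*[b]$ be the total
Landweber-Novikov operation. It is multiplicative and $S_0=\op{id}$. The other
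$S_{\alpha}$ raise the codimension, so $S$ extends to a $\zz[b]$-linear
automorphism of $\Omega^*(X)[b]$. By the Riemann-Roch theorem \cite{Pa}, there are
invertible classes $\vartheta_X\in\Omega^*(X)[b]$, with $\vartheta_{pt}=1$, such
that
\begin{equation}
\label{RR}
S(f_*y)\cdot\vartheta_X=f_*(S(y)\cdot\vartheta_Y)
\end{equation}
for projective $f:Y\row X$. Also, $S_{\alpha}(f_*1)=f_*(c_{\alpha})$, where
$c_{\alpha}$ runs over an additive basis of the polynomials in the Chern classes
of $f^*T_X-T_Y$.

An ideal of $\laz$ is {\it invariant} if it is homogeneous and stable under all
$S_{\alpha}$. By (\ref{RR}), the ideal $\pi_*\Omega^*(Y)$ is invariant. A non-zero
invariant ideal contains a positive integer, since it contains the Chern numbers
of its elements.

The following lemma records the outcome of the construction in the proof of
\cite[Theorem 4.8]{INCHKm} (cf. \cite[Theorem 2.4]{NT}) for an arbitrary class.

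\begin{lem}
\label{rep}
Let $B$ be smooth projective and connected, $\rho\in\Omega_q(B)$ and $m\geq 1$.
Then there is $g:R\row B$, with $R$ smooth projective of dimension $q$, such that
$g_*(1)\equiv\rho\pmod m$ and $g_*\Omega^*(R)$ lies in the ideal generated by $m$
and all $S_{\alpha}(\rho)$.
\end{lem}

\begin{proof}
Call a line bundle {\it negligible} if its first Chern class in $\Omega^*$ is
divisible by $m$. The formal multiple $[m^n](x)$ lies in $(m,x^{2^n})$, so every
line bundle has arbitrarily high negligible powers.

Modulo $m$, we can write $-\rho=f_*(1)$, for some $f:Z\row B$ with $Z$ smooth
projective of dimension $q$. Embed $Z$ into $\pp^L$ by a negligible line bundle.
Let $B_1$ be the Grassmannian of $q$-planes in the tangent bundle $T$ of
$B\times\pp^L$, with tautological subbundle $U$. The Gauss map embeds $Z$ into
$B_1$, with $U|_Z=T_Z$. In $K_0(Z)$, the normal bundle $N$ equals the restriction
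of $V_0=T/U\oplus{\cal H}om(U,T/U)$.

Let $\wt{B}$ be the blow-up of $B_1\times\pp^1$ at $Z\times 0$, with exceptional
divisor $E=\pp(N\oplus O)$. Let $\sigma:Z=\pp(O)\row\wt{B}$ be the embedding, so
that $\sigma^*O(E)$ is trivial. Put $V=(V_0\oplus O)\otimes O(-E)$. On $E$, we
have $c_{top}(V_0\otimes O(-E))=c_{top}(N\otimes O(1))=[\pp(O)]$. The class
$c_1(O(-E))$ is $[E]$ times a power series in $c_1(O(E))$ with constant term $-1$.
Hence, $c_{top}(V)=-\sigma_*(1)$.

Twist $V$ by a negligible line bundle to make it globally generated, and let $R$
be the zero locus of the generic section. Then $[R]\equiv-\sigma_*(1)\pmod m$, so
$g_*(1)\equiv\rho$. By Observation \ref{generic}, $g_*\Omega^*(R)$ coincides with
$f_*\sigma^*\Omega^*(\wt{B})$ modulo $m$. The group $\Omega^*(\wt{B})$ is generated
by pull-backs from $B_1\times\pp^1$ and push-forwards from $E$, and $\sigma^*$
kills the latter. So, modulo $m$, the image of $\sigma^*$ is generated over
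$\Omega^*(B)$ by the Chern classes of $T_Z$. It remains to use the formula for
$S_{\alpha}(f_*1)$.
\Qed
\end{proof}

This gives Vishik's theorem in the integral form we need.

\begin{prop}
\label{invariant}
{\rm(cf. \cite[Theorem 4.8]{INCHKm})}
The Isotropy Conjecture holds for $\Omega^*/J$, for any non-zero invariant ideal
$J\subset\laz$.
\end{prop}

\begin{proof}
Let $\rho\in\Omega_q(X)$ satisfy $\pi_*(\rho y)\in J$, for all $y$. By (\ref{RR}),
$\pi_*(S(\rho)S(y)\vartheta_X)\in J[b]$. The classes $S(y)\vartheta_X$ span
$\Omega^*(X)[b]$ over $\zz[b]$, so all $S_{\alpha}(\rho)$ are numerically trivial
modulo $J$. For a positive integer $m\in J$, the variety $R$ of Lemma \ref{rep} is
then anisotropic and represents $\rho$.
\Qed
\end{proof}

To get counter-examples, we place several such representatives into one variety.

\begin{prop}
\label{realise}
Let $B$ be smooth projective and connected, and let
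$\rho_1,\ldots,\rho_s\in\Omega_*(B)$ be homogeneous. Let $m\geq 1$, and let $\ga$
be the ideal generated by $m$ and all $S_{\alpha}(\rho_j)$. Then there are a smooth
projective $X$, a morphism $h:X\row B$ and classes $x_j\in\Omega_*(X)$ with
$\dim(x_j)=\dim(\rho_j)$, such that:
\begin{itemize}
\item[$(1)$] $h_*(x_j)\equiv\rho_j\pmod m$ and $h_*\Omega^*(X)\subset\ga$;
\item[$(2)$] for each $y\in\Omega^*(X)$, there is $y_0\in\Omega^*(B)$ with
$h_*(yx_j)\equiv y_0\rho_j\pmod m$, for all $j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $R=\coprod_jR_j$, with $R_j$ given by Lemma \ref{rep}, and
$q=\max_j\dim(\rho_j)$. Embed $R$ into $T=B\times\pp^L$ over $B$, with $O(1)|_R$
negligible and $n=\dim(T)-2q-1>0$. Choose a negligible line bundle ${\cal L}$ on
$T$ with ${\cal I}_R\otimes{\cal L}$ globally generated. Let $X$ be the common zero
locus of $n$ generic sections of this sheaf.

Along $R$, the differentials of these sections are $n$ generic sections of the
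globally generated bundle $N_{R\subset T}^{\vee}\otimes{\cal L}$, of rank
$\geq n+q+1$. Their degeneracy locus has codimension $\geq q+2$, and so is empty.
Together with Observation \ref{generic} for $X\backslash R$, this shows that $X$ is
smooth of dimension $2q+1$. It also shows that $\Omega^*(X)$ is additively
generated by restrictions from $T$ and push-forwards from $R$.

Put $x_j=[R_j\row X]$. Since $[X]=c_1({\cal L})^n$ is divisible by $m$, we get (1).
A push-forward from $R$ restricts to zero on $R$, as the normal bundle of $R$ in
$X$ has rank $>q$. So, modulo $m$, the restriction $y|_R$ comes from some
$y_0\in\Omega^*(B)$, which gives (2).
\Qed
\end{proof}

Let $A\neq 0$ be a commutative graded $\laz$-algebra and
$A^*=\Omega^*\otimes_{\laz}A$ the respective {\it free} theory. The composition
$$
S_A:\laz\stackrel{S}{\longrightarrow}\laz[b]\longrightarrow A[b]
$$
assigns to a variety its $A$-characteristic numbers.

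\begin{thm}
\label{free}
For a free theory $A^*$, TFAE:
\begin{itemize}
\item[$(1)$] $A^*_{iso}(X)=A^*_{Num}(X)$, for all smooth projective $X/k$;
\item[$(2)$] $mA=0$, for some $m\geq 1$, and $A[b]$ is flat over $S_A(\laz)$.
\end{itemize}
\end{thm}

\begin{proof}
The kernel $J$ of $S_A$ is the largest invariant ideal of $\laz$ mapping to zero
in $A$. So, $Y$ is $A$-anisotropic if and only if $\pi_*\Omega^*(Y)\subset J$.
Also, $J\neq 0$ if and only if $A$ is killed by a positive integer. Put
$Q=\laz/J$, and denote by $A'$ the ring $A[b]$ considered as a $Q$-algebra via
$S_A$.

\medskip
\noindent$(2\row 1)$
The operation $S$ induces an isomorphism
$\Omega^*(X)\otimes_{\laz}A'\cong A^*(X)[b]$. By (\ref{RR}), it respects both
anisotropy and numerical triviality. So, it is enough to treat the free theory
with coefficients $A'$. It has the same anisotropic varieties as $Q^*$. By
Proposition \ref{invariant}, its isotropic version is $M\otimes_QA'$, where
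$M=Q^*_{Num}(X)$.

The $Q$-module $M$ is finitely generated. Indeed, $\Omega^*(X)$ is generated in
codimensions $0\leq i\leq\dim(X)$ by \cite{LM}. The map
$\Omega^i(X)\row\CH^*_{Num}(X)[b]$ induced by $S$ has finitely generated image, and
its kernel is numerically trivial by (\ref{RR}) and the injectivity of
$\laz\row\zz[b]$.

Pairing with generators gives an embedding $M\hookrightarrow Q^n$. By flatness,
$M\otimes_QA'\row(A')^n$ is injective too. Thus, $M\otimes_QA'$ has no non-zero
numerically trivial elements.

\medskip
\noindent$(1\row 2)$
Suppose that $J=0$. Then $A\otimes\qq\neq 0$ and there are no non-empty
anisotropic varieties. For a point $P$ of infinite order on an elliptic curve, the
class $[P]-[0]$ is numerically trivial. It is non-zero, as $A^*\otimes\qq$ is a
re-orientation of $\CH^*\otimes A\otimes\qq$. This contradicts (1). So, $J$
contains some $m\geq 1$.

Next, we show that
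\begin{equation}
\label{tor}
\Tor_1^Q(\laz/J',A)=0,\quad\text{for every invariant ideal }J'\supset J.
\end{equation}
The elements of $J'$ of bounded dimension generate a finitely generated invariant
ideal. Passing to the colimit, we may assume that $J'$ is generated by $J$ and
homogeneous $\rho_1,\ldots,\rho_s$. The group in question is the kernel of
$(J'/J)\otimes_QA\row A$. Let $\zeta=\sum_j\rho_j\otimes a_j$ belong to it.

Apply Proposition \ref{realise} to $B=\op{Spec}(k)$, and put
$x=\sum_ja_jx_j\in A^*(X)$. By part (2), $\pi_*(yx)=y_0\sum_j\rho_ja_j=0$, for all
$y\in\Omega^*(X)$. So, $x$ is numerically trivial, and hence anisotropic. By
part (1), $\pi_*$ induces a map
$$
A^*(X)=\Omega^*(X)\otimes_{\laz}A\longrightarrow(J'/J)\otimes_QA,
$$
which sends $x$ to $\zeta$. It kills anisotropic classes, since
$\pi_*\Omega^*(Y)\subset J$ for anisotropic $Y$. Hence, $\zeta=0$, which proves
(\ref{tor}).

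Now let $\gb\subset Q$ be any homogeneous ideal and $N=Q[b]/S(\gb)Q[b]$. As $S$
extends to an automorphism of $Q[b]$, this ring is free over $Q$ both via $S$ and
via the usual inclusion. So, a free resolution of $Q/\gb$ gives, by base change
along $S$, a resolution of $N$ which is free for the usual $Q$-module structure.
Thus,
$$
\Tor_1^Q(Q/\gb,A')=\Tor_1^Q(N,A).
$$
The module $N=MU_*MU\otimes_{\laz}Q/\gb$ is an extended comodule
\cite[Appendix A1]{Ra}, so Landweber-Novikov operations act on it. It lives in
non-negative dimensions and has finitely generated graded pieces. List additive
homogeneous generators $n_1,n_2,\ldots$ in the order of non-decreasing dimension,
and put $N_i=\sum_{l\leq i}Q\cdot n_l$. The operations $S_{\alpha}$, $\alpha\neq 0$,
lower the dimension. So, they preserve $N_i$ and kill $n_i$ modulo $N_{i-1}$.
Hence, $N_i/N_{i-1}\cong\laz/J_i$, with $J_i\supset J$ invariant. By (\ref{tor}),
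$\Tor_1^Q(N,A)=0$. Flatness of a graded module can be tested on homogeneous ideals,
so $A'$ is flat.
\Qed
\end{proof}

Below, $BP=\zz_{(p)}[v_1,v_2,\ldots]$ and $I(\infty)=(p,v_1,v_2,\ldots)$.

\begin{cor}
\label{quotients}
\begin{itemize}
\item[$(1)$] Let $\ga\subset BP$ be a proper homogeneous ideal. The Isotropy
Conjecture holds for $BP^*/\ga$ if and only if $\ga$ is non-zero and invariant.
\item[$(2)$] It holds for $E^*/\ga E^*$, for any Landweber exact free theory $E^*$
and any non-zero invariant ideal $\ga\subset\laz$. In particular, it holds for
$K_0[\beta^{\pm 1}]/m$, for all $m\geq 1$.
\end{itemize}
\end{cor}

\begin{proof}
(1) The ``if'' part is \cite[Theorem 4.8]{INCHKm}. Conversely, let the conjecture
hold for $A=BP/\ga$, and keep the notation of the previous proof. Then $J$ contains
a power of $p$. The ring $\laz_{(p)}$ is a polynomial algebra over $BP$, and its
invariant ideals are extended from those of $BP$, as the respective categories of
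comodules are equivalent \cite{HS}. So, $Q$ is a polynomial algebra over
$Q_0=BP/J_0$, for a non-zero invariant $J_0\subset\ga$. By (\ref{tor}),
$$
0=\Tor_1^Q(Q/I(\infty)Q,A)=\Tor_1^{Q_0}(\ff_p,A)=(\ga/J_0)\otimes_{Q_0}\ff_p.
$$
By the graded Nakayama lemma, $\ga=J_0$.

(2) Landweber exactness is equivalent to the flatness of $S_E:\laz\row E[b]$ - see
\cite[Section 2]{HS}. By invariance, $S_E(\ga)E[b]=\ga E[b]$. So, for $A=E/\ga E$,
the ring $A[b]$ is flat over $\laz/\ga$, and hence over $S_A(\laz)$.
\Qed
\end{proof}

Thus, the conjecture fails for the connective Morava K-theories $k(n)$ and for
$BP\langle n\rangle/p^r$, for all $n,r\geq 1$. Part (2) contains the periodic
Morava K-theories of \cite[Theorem 4.17]{INCHKm}.

\section{The exponent of the kernel}
\label{sec-exp}

For $r,c\geq 1$, let $\eps(c,r)$ be the least $s$ such that $p^s$ kills the kernel
of $(\CH^c/p^r)_{iso}(X)\row(\CH^c/p^r)_{Num}(X)$, for all smooth projective $X/k$.
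Put
$$
e(c,r)=\max\Big\{a_1+\ldots+a_c\ \Big|\ a_i\in\zz_{\geq 0},\
\sum_{i=1}^c\frac{p^{a_i}-1}{p-1}\leq r-1\Big\},\qquad e(0,r)=0.
$$

\begin{thm}
\label{exponent}
We have $e(c-1,r)\leq\eps(c,r)\leq e(c,r)\leq r-1$. Moreover,
$$
\eps(c,r)=
\begin{cases}
r-1, & \text{if }\ r\leq c;\\
c-1+\lfloor (r-c)/p\rfloor, & \text{if }\ c\leq r<(p+1)c,
\end{cases}
$$
and $\eps(c,r)=r-1$ if and only if $c\geq r$.
\end{thm}

Write $\sum_{n\geq 0}\ell_nz^{n+1}$, with $\ell_n=[\pp^n]/(n+1)$, for the logarithm
of the universal formal group law, and put $m_a=\ell_{p^a-1}$. The logarithm of
$BP$ is $\sum_am_az^{p^a}$. We use the Hazewinkel generators
\cite[Appendix A2]{Ra} of $BP\subset\laz_{(p)}$, defined by
\begin{equation}
\label{Haz}
p\,m_a=\sum_{0\leq a'<a}m_{a'}\,v_{a-a'}^{p^{a'}}\qquad(a\geq 1).
\end{equation}
Since $\Td(m_a)=p^{-a}$, we have $\Td(v_1)=1$ and $\Td(v_i)=0$, for $i>1$.

We start with the lower bound. Consider $N$ blocks of variables
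$z_{j1},\ldots,z_{jc}$, $1\leq j\leq N$, and put
$$
P=\sum_{j}\prod_{i}z_{ji},\qquad
\Pi=\sum_{j}\prod_{i}\log(z_{ji})\in\laz_{\qq}[[z]].
$$
For $K=(k_1,\ldots,k_{c-1})\in\zz_{\geq 0}^{c-1}$, let $|K|=\sum_ik_i$ and
$\ell_K=\prod_i\ell_{k_i}$.

\begin{lem}
\label{functionals}
For each $K$ with $|K|<N$, there is a functional $G_K$ on $\laz_{\qq}[[z]]$, given
by an integral linear combination of the coefficients at monomials of degree
$c+|K|$, such that $G_K(\Pi\cdot y)=\ell_K\cdot y(0)$, for all $y$. One may take for
$G_0$ the coefficient at $z_{11}\cdots z_{1c}$.
\end{lem}

\begin{proof}
Use induction on $N$, the case $N=1$ being clear. Write $\Pi=\Pi'+\Pi''$, where
$\Pi''$ is the summand of the last block $z_1,\ldots,z_c$. On series in this block,
let $\gamma_K$ be the coefficient at $\prod_{i<c}z_i^{k_i}$, and let $\delta_K$ be
the coefficient at $z_c\prod_{i<c}z_i^{k_i+1}$. Then
$$
\gamma_K(\Pi''y)=0,\qquad
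\delta_K(\Pi''y)=\sum_{K'\leq K}\ell_{K'}\,\gamma_{K-K'}(y),
$$
where the order is componentwise. Let $G'_{K'}$ be the functionals constructed for
the first $N-1$ blocks, and let $ev$ be the constant term in these blocks. Set
$$
G_K=
\begin{cases}
G'_K\otimes\gamma_0, & \text{if }|K|<N-1;\\
ev\otimes\delta_K-\sum_{K'\leq K,\,K'\neq K}G'_{K'}\otimes\gamma_{K-K'},
& \text{if }|K|=N-1.
\end{cases}
$$
In the second case, the contribution of $\Pi'$ to $G_K(\Pi y)$ cancels all the terms
with $K'\neq K$ in that of $\Pi''$. In both cases, what remains is $\ell_K\,y(0)$.
\Qed
\end{proof}

\begin{prop}
\label{lower}
$\eps(c,r)\geq e(c-1,r)$.
\end{prop}

\begin{proof}
We may assume that $s=e(c-1,r)>0$. Choose vectors $0=a^{(0)},\ldots,a^{(s)}$ in
$\zz_{\geq 0}^{c-1}$, each obtained from the previous one by adding $1$ to one
entry, with $a^{(s)}$ realising the maximum. The numbers
$\mu_j=\sum_i(p^{a_i^{(j)}}-1)/(p-1)$ increase strictly and $\mu_s\leq r-1$. So,
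\begin{equation}
\label{mu}
r-\mu_j\geq s-j+1.
\end{equation}
Let $q=c+(p-1)\mu_s$, $N=q$ and $B=(\pp^q)^{Nc}$, so that
$\Omega^*(B)=\laz[z]/(z_{ji}^{q+1})$. For a vector $a$, write $G(a)$ for $G_K$ with
$k_i=p^{a_i}-1$. Suppose that the $j$-th step raises the $i$-th entry to $n$. Let
$a^{(j)}[n']$ be $a^{(j)}$ with this entry replaced by $n'$, and put
$$
\rho_j=p\,G(a^{(j)})-\sum_{0\leq n'<n}v_{n-n'}^{p^{n'}}\,G(a^{(j)}[n']).
$$
By (\ref{Haz}) and Lemma \ref{functionals}, this functional kills all multiples of
$\Pi$. The pairing on $\Omega^*(B)$ is perfect. So, after multiplying by an integer
prime to $p$, we may consider $\rho_j$ as a class in $\Omega_{c+(p-1)\mu_j}(B)$,
with $\Pi\cdot\rho_j=0$ rationally. The operation $S$ fixes each $\log(z_{ji})$.
Hence, $\Pi\cdot S_{\alpha}(\rho_j)=0$, for all $\alpha$.

Let $u_B\in\CH^c(B)$ be the common image of $P$ and $\Pi$. It annihilates the
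images of all $S_{\alpha}(\rho_j)$ in the torsion-free ring $\CH^*(B)$. Apply
Proposition \ref{realise} with $m=p^r$. By part (1), $u=h^*(u_B)$ is numerically
trivial modulo $p^r$.

Suppose that $p^{s-1}u$ is $p^r$-anisotropic, and let $y$ be its lifting from
Proposition \ref{todd}(2). Then $y\in p^{s-1}h^*(P)+\laz_{>0}\cdot\Omega^*(X)$. By
linearity, the class $y_0$ of Proposition \ref{realise}(2) can be chosen of
codimension $c$ and in $p^{s-1}P+\laz_{>0}\cdot\Omega^*(B)$. Consider the integers
$g_j=\Td(G(a^{(j)})(y_0))$. We have $g_0=p^{s-1}$. Up to a $p$-adic unit, $\Td(yx_j)$
is congruent to $pg_j-g_{j-1}$ modulo $p^r$. So, by (\ref{mu}),
$$
g_{j-1}\equiv p\,g_j\pmod{p^{s-j+1}},\qquad 1\leq j\leq s.
$$
By descending induction, $p^{s-j}$ divides $g_j$. For $j=0$, this is a
contradiction.
\Qed
\end{proof}

For the upper bounds, let $u\in\CH^c(X)$ be numerically trivial modulo $p^r$. By
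\cite[Theorem 6.1]{Iso}, its pull-back to some blow-up of $X$ is a polynomial in
divisor classes. Pull-backs preserve numerical triviality and push-forwards preserve
anisotropy. So, we may assume that $u=\sum_j\prod_{i=1}^cc_1(L_{ji})$, for some line
bundles $L_{ji}$. From now on, $z_{ji}=c_1^{BP}(L_{ji})$. For variables
$\lambda=(\lambda_1,\lambda_2,\ldots)$ and $\lambda_0=1$, put
$$
\Pi_{\lambda}=\sum_j\prod_{i=1}^c\Big(\sum_{a\geq 0}\lambda_az_{ji}^{p^a}\Big)
\in BP^*(X)[\lambda].
$$
Let $\gv=(v_1,v_2,\ldots)\subset BP$ and $H=\zz_{(p)}[v_1/p,v_2/p,\ldots]$. By
(\ref{Haz}), $m_a\in H$ and $m_a\equiv v_a/p\pmod{pH}$, for $a\geq 1$. Comparing
coefficients at monomials, we get, for all $n$:
\begin{equation}
\label{lattice}
I(\infty)^n=BP\cap p^nH=BP\cap(p^nH+\gv^nBP_{\qq}).
\end{equation}
Let $\Pi_m\in BP^*(X)\otimes_{BP}H$ be the value of $\Pi_{\lambda}$ at
$\lambda_a=m_a$. The logarithm is defined over $H$, so it identifies
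$BP^*\otimes_{BP}H$ with a re-orientation of $\CH^*\otimes H$. Under this
identification, $\Pi_m$ becomes $u$, and $\pi_*$ becomes the degree of the product
with a fixed class of $\CH^*(X)\otimes H$. Hence,
\begin{equation}
\label{small}
\pi_*(\Pi_m\cdot w)\in p^rH,\quad\text{for all }w\in BP^*(X)\otimes_{BP}H.
\end{equation}
The next argument is modelled on the Zariski-Nagata comparison of symbolic powers.

\begin{lem}
\label{powers}
For any $n$, all the coefficients of $\Pi_{\lambda}^n$ are numerically trivial
modulo $I(\infty)^{\min(n,r)}$.
\end{lem}

\begin{proof}
We may assume that $n\leq r$. Let $w\in BP^*(X)$ and
$F=\pi_*(\Pi_{\lambda}^nw)\in BP[\lambda]$. Let $\Delta\subset H[\lambda]$ be the
ideal generated by all $\lambda_a-m_a$. Since $\Pi_{\lambda}\equiv\Pi_m$ modulo
$\Delta$, (\ref{small}) gives $F\in p^rH[\lambda]+\Delta^n$.

Suppose that the coefficients of $F$ lie in $I(\infty)^l$, with $l<n$. Then
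$F/p^l\in H[\lambda]$. As $H[\lambda]/\Delta^n$ has no torsion, the reduction of
$F/p^l$ in $\ff_p[m_1,m_2,\ldots][\lambda]$ lies in the image of $\Delta^n$. But this
reduction has degree $\leq l<n$ in the variables $m_a$, so it is zero. By
(\ref{lattice}), the coefficients of $F$ lie in $I(\infty)^{l+1}$, and we conclude by
induction.
\Qed
\end{proof}

\begin{prop}
\label{upper}
The class $p^su$ is $p^r$-anisotropic in the following cases:
\begin{itemize}
\item[$(1)$] $s=e(c,r)$;
\item[$(2)$] $r\geq c$ and $s=c-1+\lfloor(r-c)/p\rfloor$.
\end{itemize}
\end{prop}

\begin{proof}
It is enough to lift $p^su$ to $t\in BP^c(X)$ with
\begin{equation}
\label{goal}
\pi_*(tw)\in p^rH+\gv^rBP_{\qq},\quad\text{for all }w\in BP^*(X).
\end{equation}
Indeed, by (\ref{lattice}), such a $t$ is numerically trivial in
$BP^*/I(\infty)^r$. By \cite[Theorem 4.8]{INCHKm}, it is anisotropic there, and so,
its image in $\CH^*/p^r$ is anisotropic.

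Iterating (\ref{Haz}), we write $\sum_am_az^{p^a}$ as the sum, over all chains
$0=n_0<n_1<\ldots<n_a$ with $a\geq 0$, of the terms
$$
p^{-a}\prod_{0\leq l<a}v_{n_{l+1}-n_l}^{p^{n_l}}\cdot z^{p^{n_a}}.
$$
The degree of such a term in the variables $v_i$ is at least $(p^a-1)/(p-1)$. Expand
$\Pi_m$ accordingly. A term of $\Pi_m$ corresponds to an index $j$ and $c$ chains, of
lengths $a_1,\ldots,a_c$. Call $\sum_ia_i$ its {\it level}. Let $t$ be the sum of the
terms of $p^s\Pi_m$ of level $\leq s$. These have coefficients in $BP$, and $t$
lifts $p^su$.

(1) By the definition of $e(c,r)$, all the remaining terms have $v$-degree $\geq r$.
So, (\ref{goal}) follows from (\ref{small}).

(2) Here $r\leq p(s+1)-(p-1)(c-1)$. For $a\geq 1$, we have
$(p^a-1)/(p-1)\geq pa-(p-1)$. So, a term of level $\sigma$ with $c'$ non-zero $a_i$
has $v$-degree at least $p\sigma-(p-1)c'$. For $\sigma>s$, this is $\geq r$, unless
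$\sigma=s+1$ and $c'=c$. In this exceptional case, the $v$-degree is at least
$L=\max(1,r-p+1)$.

For a multiset $M$ of $c$ non-negative integers, let $y_M$ be the coefficient of
$\Pi_{\lambda}$ at $\lambda_M=\prod_{a\in M}\lambda_a$. Let $M+1$ be obtained by
adding $1$ to each entry. The sum of the exceptional terms of $p^s\Pi_m$ is symmetric
in the $c$ factors, so it has the form
$$
\frac{1}{p}\sum_M\kappa_M\,y_{M+1},\qquad\kappa_M\in\gv^L.
$$
Let $Y_M$ be the coefficient of $\Pi_{\lambda}^p$ at $\lambda_M^p$. As integral
polynomials in the $z_{ji}$, we have $y_{M+1}\equiv y_M^p\equiv Y_M\pmod p$. Hence,
$$
t'=t+\sum_M\kappa_M\cdot\frac{y_{M+1}-Y_M}{p}\in BP^c(X)
$$
is another lifting of $p^su$. The difference $p^s\Pi_m-t'$ consists of
$\sum_M(\kappa_M/p)Y_M$ and terms of $v$-degree $\geq r$. By Lemma \ref{powers},
$$
(\kappa_M/p)\cdot\pi_*(Y_Mw)\in p^{L-1+\min(p,r)}H\subset p^rH.
$$
So, $t'$ satisfies (\ref{goal}).
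\Qed
\end{proof}

\noindent{\it Proof of Theorem \ref{exponent}}:
The inequalities follow from Propositions \ref{lower} and \ref{upper}(1), as
$a\leq(p^a-1)/(p-1)$. If $r\leq c$, take $r-1$ entries equal to $1$ and the others
zero to get $e(c-1,r)=r-1$.

Let $r\geq c$ and $l=\lfloor(r-c)/p\rfloor$. By Proposition \ref{upper}(2),
$\eps(c,r)\leq c-1+l$, which is less than $r-1$ if $r>c$. If $r<(p+1)c$, then
$l\leq c-1$. Taking $l$ entries equal to $2$ and $c-1-l$ entries equal to $1$, we get
$e(c-1,r)\geq c-1+l$.
\Qed

\begin{rem}
For fixed $c\geq 2$ and growing $r$, the optimal exponent $p^{\eps(c,r)}$ lies
between constant multiples of $r^{c-1}$ and $r^c$. So, it is unbounded already in
codimension $2$, but grows only polynomially in $r$. We do not determine its exact
value for $r\geq(p+1)c$.
\Red
\end{rem}

\begin{thebibliography}{99}

\bibitem{BG} S.~Bloch, D.~Gieseker, {\it The positivity of the Chern classes of an
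ample vector bundle}, Invent. Math. {\bf 12} (1971), 112--117.

\bibitem{ELW} H.~Esnault, M.~Levine, O.~Wittenberg, {\it Index of varieties over
Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom.
{\bf 24} (2015); arXiv:1207.1883.

\bibitem{Hi} F.~Hirzebruch, {\it Topological methods in algebraic geometry},
3rd ed., Springer, 1966.

\bibitem{HS} M.~Hovey, N.~Strickland, {\it Comodules and Landweber exact homology
theories}, Adv. Math. {\bf 192} (2005), 427--456.

\bibitem{LM} M.~Levine, F.~Morel, {\it Algebraic cobordism}, Springer, 2007.

\bibitem{Pa} I.~Panin, {\it Riemann-Roch theorems for oriented cohomology}, in:
Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 261--333.

\bibitem{Ra} D.~Ravenel, {\it Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem{Iso} A.~Vishik, {\it Isotropic motives}, J. Inst. Math. Jussieu {\bf 21}
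(2022); arXiv:1904.09263.

\bibitem{IN} A.~Vishik, {\it On isotropic and numerical equivalence of cycles},
Selecta Math. {\bf 29} (2023); arXiv:2201.02984.

\bibitem{INCHKm} A.~Vishik, {\it Isotropic and numerical equivalence for Chow groups
and Morava K-theories}, Invent. Math. {\bf 237} (2024); arXiv:2307.15148.

\bibitem{V} A.~Vishik, {\it On the $p$-primary and $p$-adic cases of the Isotropy
Conjecture}, arXiv:2601.07947.

\bibitem{NT} A.~Vishik, {\it On the numerical triviality of $BP$-cycles},
arXiv:2601.07955.

\end{thebibliography}

\end{document}
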